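# Quark and gluon GPDs at finite skewness from exact spin-j string exchange: daughter trajectories, support and double distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nucleon generalized parton distributions (GPDs) whose conformal moments carry the exact residues of massive spin-j exchange, with the nucleon mass and spin kept in full. The string-based moments in current use have unphysical poles for $j\ge4$. In their all-skewness parametrization they are not the moments of any distribution on $|x|\le1$. We cancel the poles in closed form with a sequence of daughter trajectories, leaving the zero-skewness GPDs and the gravitational form factors unchanged. We then sum over all spins for analytic input $q(x)e^{tf(x)}$ with $f\sim(1-x)^\nu$. For $\nu\ge1$ the sum is a continuous GPD with the correct support at every physical skewness. For $\nu\ge2$ it derives from an explicit double distribution. Neither exponent can be lowered.

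## I. Introduction

GPDs describe the partons of a nucleon in longitudinal momentum and transverse position [1]. They depend on the momentum fraction $x$, the skewness $\eta$ and the momentum transfer $t$, and they vanish for $|x|>1$. Their moments are polynomials in $\eta$, with coefficients that are regular at $t=0$.

Holographic QCD offers a way to fix the skewness dependence. Mamo and Zahed [2] identified the spin-j conformal moment with the exchange of a tower of spin-j string states, using results of Nishio and Watari [3]. They obtained the GPDs as a Gegenbauer series in the ERBL region $|x|<\eta$. These moments were later combined with empirical parton densities and a Mellin–Barnes integral to cover all $x$ [4], and extended to other GPDs [5]. Recent work matches the photon vertex to QCD [6] and resums the spins in quarkonium production [7]. The nucleon vertex, however, is approximate, and we show below that it conflicts with analyticity and support.

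The same difficulty is known in the dual parametrization [8,9], which also builds GPDs from t-channel exchanges. Its resummation sets the target mass to zero. Semenov-Tian-Shansky and Sznajder [10] restored the mass in the partial-wave series and noted the singularities that then appear at $t=0$. To our knowledge, the series with exact massive residues has not been summed into a GPD.

In this work we carry out that sum, for the quark and gluon GPDs $H$ and $E$ and the quark GPD $\widetilde H$. We also find when it exists. The answer is controlled by how fast the transverse size of the nucleon shrinks as $x\to1$.

Section II derives the moments. Section III gives the GPDs, their double distributions and the limits of the construction. Section IV treats evolution and electroproduction, and Section V concludes. The proofs for Section III are in the appendices.

## II. Conformal moments of GPDs from exact spin-j exchange

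Set $\sigma=1$ for quarks and $\sigma=2$ for gluons. The spins in a tower are $j=1,3,\dots$ for valence quarks, and $j=2,4,\dots$ for singlet quarks and gluons. The lowest one is called $j_{\min}$. A GPD $F=H,E$ has parity $(-1)^{j-\sigma}$ in $x$, and its conformal (Gegenbauer) moments are

$$
\mathbb F_j(\eta,t)=\frac{(j-\sigma)!}{j!}\int_0^1dx\,F(x,\eta,t)\,\partial_x^\sigma\hat P_j(x,\eta),\qquad
\hat P_j(x,\zeta)=\frac{\zeta^j}{N_j}P_j\Big(\frac x\zeta\Big). \tag{1}
$$

Here $P_j$ is the Legendre polynomial and $N_j=2^{-j}\binom{2j}{j}$. At $\eta=0$ the moments of $H$ and $E$ are the spin-j form factors $\mathcal A_j(t)$ and $\mathcal B_j(t)$. We write $[\epsilon^k]$ for the coefficient of $\epsilon^k$.

### A. The existing string-based moments

The singlet and gluon moments of [2,4] are

$$
\mathbb H_j^{\rm old}=\mathcal A_j(t)+\big[\hat P_j(1,\zeta_t)-1\big]\big[\mathcal A_j(t)-\mathcal A_j(\lambda_1t)\big],\qquad \zeta_t^2=-\frac{4m_N^2\eta^2}{t}, \tag{2}
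$$

where $\lambda_1$ is the ratio of the scalar and tensor Regge slopes.

**Poles.** The coefficient of $\eta^j$ in (2) has a pole of order $j/2-1$ at $t=0$ whenever $(1-\lambda_1)\mathcal A_j'(0)\neq0$. For $j=4$ the pole term is $\frac{48}{35}m_N^4\eta^4(1-\lambda_1)\mathcal A_4'(0)/t$, although the tower has no massless state. Ref. [7] uses $\hat P_j(1,\zeta_t)\mathcal A_j$ with $t\to t-m_S^2$ in $\zeta_t$. This gives a pole of order $j/2$ at $t=m_S^2$ instead.

**Support.** A distribution supported in $[-1,1]$ is bounded by finitely many derivatives of the test function on that interval. There $|\hat P_j(x,\eta)|\le\hat P_j(1,\eta)$, and by Markov's inequality each derivative costs at most $j^2$. Hence for $0<\eta\le1$ any GPD obeys, for some $C$ and $l$,

$$
|\mathbb F_j|\le Cj^l\,\hat P_j(1,\eta),\qquad 
\hat P_j(1,\eta)\le(2j+1)\Big(\frac{1+\sqrt{1-\eta^2}}2\Big)^j . \tag{3}
$$

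The second bound uses $P_j(u)\le(u+\sqrt{u^2-1})^j$ and $N_j\ge2^j/(2j+1)$. The moments must therefore decay exponentially in $j$.

In the physical region with $\eta>0$ we have $0<\zeta_t<1$. Then (2) equals $\mathcal A_j(\lambda_1t)$ up to exponentially small terms. For the parton densities of [4] this decays only as a power of $j$, which violates (3). So do the $\eta$-independent valence moments of [4]. The inconsistency of $\eta$-independent moments was first pointed out by Noritzsch [11].

### B. The spin-j residue

Each mode of the tower is a four-dimensional spin-j particle of mass $m_n$. Let $p=(p_1+p_2)/2$ and $\Delta=p_1-p_2$. Choose the light-like vector $n$ so that $n\cdot p=1$ and $n\cdot\Delta=2\eta$.

On the pole, $p^2=m_N^2-m_n^2/4$, and the part of $n$ transverse to $\Delta$ has $n_T^2=-4\eta^2/m_n^2$. The spin-j projector, contracted with $j$ copies of $n$ and $j$ copies of $p$, is $\hat P_j(n\cdot p,\zeta)$ with

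$$
\zeta^2=n_T^2\,p^2=\eta^2(1-\epsilon),\qquad \epsilon=\frac{4m_N^2}{m_n^2}.
$$

We expand it as

$$
\hat d_j\equiv\hat P_j(1,\zeta)=\sum_{k\le j/2}\epsilon^kd_{jk}(\eta),\qquad 
d_{jk}=\frac{\eta^j}{2^kk!\,N_j}P^{(k)}_{j-k}\Big(\frac1\eta\Big)=O(\eta^{2k}). \tag{4}
$$

The coefficients follow from the generating function $(1-2uw+(1-\epsilon)w^2)^{-1/2}$ with $u=1/\eta$, on which $\partial_\epsilon=\frac w2\partial_u$.

The nucleon has two couplings,

$$
(a_n+b_n)\,h^{\mu_1}p^{\mu_2}\cdots p^{\mu_j}-b_n\frac{\bar u(p_2)u(p_1)}{m_N}\,p^{\mu_1}\cdots p^{\mu_j},\qquad h^\mu=\bar u(p_2)\gamma^\mu u(p_1).
$$

The first is contracted by applying $\frac1jh\cdot\partial_p$ to the projector. With $h\cdot\Delta=0$, $h\cdot p=m_N\bar uu$ and Euler's relation for $\hat P_j$, this gives

$$
h^+\Big[\hat d_j+\frac2j(1-\epsilon)\partial_\epsilon\hat d_j\Big]+\frac{\bar uu}{m_N}\,\frac2j\,\epsilon\,\partial_\epsilon\hat d_j . \tag{5}
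$$

The square bracket equals $\frac1j\partial_x\hat P_j(x,\zeta)$ at $x=1$.

By the Gordon identity the matrix element is $(\mathbb H_j+\mathbb E_j)h^+-\mathbb E_j\,\bar uu/m_N$. The coefficients of $1/(m_n^2-t)$ are therefore

$$
\mathbb H_j:\ \ a_n\hat d_j+\frac2j(a_n+b_n)\partial_\epsilon\hat d_j,\qquad
\mathbb E_j:\ \ b_n\hat d_j-\frac2j(a_n+b_n)\,\epsilon\,\partial_\epsilon\hat d_j . \tag{6}
$$

These are the electric and magnetic partial waves of [1]. Setting $\eta=0$ shows that $a_n$ and $b_n$ are the pole coefficients of $\mathcal A_j$ and $\mathcal B_j$.

### C. Daughter trajectories

The poles in (2) arise from replacing $m_n^2$ by $t$ inside the sum over the tower. The term $\epsilon^k$ then needs $k$ subtractions, while (2) supplies one. We provide the others through daughter trajectories, following an idea of Freedman and Wang in Regge theory [12].

Let $\lambda_0=1$, and let $\lambda_1,\lambda_2,\dots\ge0$ be a bounded sequence of slope ratios. For a form factor $\mathcal F(t)$ define $\mathcal F^{[0]}=\mathcal F$ and

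$$
\mathcal F^{[k]}(t)=(4m_N^2)^k\prod_{i=1}^k(1-\lambda_i)\int_{\Sigma_k}d\tau\;\mathcal F^{(k)}\Big(t\sum_{i=0}^k\tau_i\lambda_i\Big). \tag{7}
$$

Here $\Sigma_k$ is the simplex $\tau_i\ge0$, $\sum\tau_i=1$, of volume $1/k!$. The integral is the Hermite–Genocchi form of a divided difference. For distinct $\lambda_i$, (7) is thus the remainder of Lagrange interpolation,

$$
\mathcal F^{[k]}(t)=\Big(\frac{4m_N^2}{t}\Big)^k\Bigg[\mathcal F(t)-\sum_{i=1}^k\mathcal F(\lambda_it)\prod_{\substack{l=1\\ l\ne i}}^k\frac{1-\lambda_l}{\lambda_i-\lambda_l}\Bigg]. \tag{8}
$$

The weights in (8) are forced. Constants $c_i$ cancel the pole for every $\mathcal F$ only if $\sum_ic_i\lambda_i^l=1$ for $0\le l<k$, and this Vandermonde system has a unique solution.

With $\mathcal M_j=\mathcal A_j+\mathcal B_j$, our conformal moments are

$$
\begin{aligned}
\mathbb H_j(\eta,t)&=\sum_{k\le j/2}d_{jk}(\eta)\Big[\mathcal A_j^{[k]}+\frac{2k}j\mathcal M_j^{[k-1]}\Big],\\
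\mathbb E_j(\eta,t)&=\sum_{k\le j/2}d_{jk}(\eta)\Big[\mathcal B_j^{[k]}-\frac{2k}j\mathcal M_j^{[k]}\Big].
\end{aligned} \tag{9}
$$

**Polynomiality.** Both moments are even polynomials in $\eta$ of degree at most $j$. They reduce to $\mathcal A_j$ and $\mathcal B_j$ at $\eta=0$. In their sum, $\mathcal M_j^{[k]}$ multiplies the $\epsilon^k$ coefficient of the square bracket in (5). So the sum has degree at most $j-1$, as required.

**Analyticity.** By (7) the moments are regular at $t=0$. Suppose that $\mathcal A_j$ and $\mathcal B_j$ have simple poles at $t=m_n^2$, and that the points $m_n^2/\lambda_i$ with $i\ge0$ are all different. Then (8) shows that all poles of (9) are simple. At $t=m_n^2$ the operation $[k]$ multiplies the residue by $\epsilon^k$, so the residues are exactly (6).

At $t=m_n^2/\lambda_i$ only terms with $k\ge i$ are singular, so the residue is $O(\eta^{2i})$. A wave of spin $J$ starts at order $\eta^{j-J}$. The $i$-th daughter therefore carries spin at most $j-2i$.

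### D. Special cases

For $\mathcal B_j=0$, the lowest even moments are

$$
\begin{aligned}
\mathbb H_2&=\mathcal A_2(t)+\frac{4m_N^2\eta^2}{3t}\big[\mathcal A_2(t)-\mathcal A_2(\lambda_1t)\big],\\
\mathbb H_4&=\Big(1-\frac37\eta^2\Big)\mathcal A_4+\Big(\frac67\eta^2-\frac3{35}\eta^4\Big)\mathcal A_4^{[1]}+\frac3{35}\eta^4\mathcal A_4^{[2]} .
\end{aligned} \tag{10}
$$

The first coincides with (2). The gravitational form factors of [2,4] are thus unchanged.

If all $\lambda_i=0$ for $i\ge1$, the operation $[k]$ maps $1/(m_n^2-t)$ to $\epsilon^k/(m_n^2-t)$. Then (9) is the exact sum of the exchanges (6) over the tower, with no daughters. If instead $\lambda_1=1$, all mass terms vanish and we recover the leading waves of the massless dual parametrization.

For the axial coupling $\tilde h^\mu=\bar u\gamma^\mu\gamma_5u$ we have $\tilde h\cdot p=0$, and the term with $\tilde h\cdot\Delta$ enters only $\widetilde E$. The coefficient of $\tilde h^+$ is again the square bracket in (5). The quark GPD $\widetilde H$ is therefore obtained as $H+E$, with $\mathcal M_j$ replaced by the axial form factor.

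## III. Reconstruction of quark and gluon GPDs

### A. Input at zero skewness

At the initial scale we take

$$
\mathcal A_j(t)=\int_0^1dy\,y^{j-1}q_A(y)e^{tf_A(y)},\qquad 
\mathcal B_j(t)=\int_0^1dy\,y^{j-1}q_B(y)e^{tf_B(y)},\qquad t\le0 . \tag{11}
$$

Each pair $q,f$ is assumed analytic on the union of the discs $\mathbb D_y=\{|y'-y|\le\vartheta y(1-y)\}$, $0<y<1$, for some small $\vartheta>0$. With $\ell=1+\ln(1/y)$, we require on $\mathbb D_y$

$$
|q|\le Cy^{-\gamma}(1-y)^\delta,\qquad |f|\le C(1-y)^\nu\ell,\qquad {\rm Re}f\ge-C, \tag{12}
$$

where $\gamma<j_{\min}$ and $\delta>\sigma+\nu-1$. We need only $\nu=1$ and $\nu=2$, since a faster falloff of $f$ satisfies the same bounds.

The usual sums of powers qualify for $q$. The profile $f=\alpha'\ln(1/y)$ of [4] has $\nu=1$. The profiles of Diehl and Kroll [13] have $\nu=2$, and so does

$$
f(y)=\alpha'\big[\ln(1/y)-(1-y)\big]. \tag{13}
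$$

For $q=y^{-\gamma}(1-y)^\delta$, the profile (13) gives simple poles on the same linear trajectories $\gamma+\alpha't=j+n$ as the profile of [4].

Define

$$
A_k=(q_Ae^{tf_A})^{[k]},\qquad B_k=(q_Be^{tf_B})^{[k]},\qquad M_k=A_k+B_k,\qquad D=-y\,\partial_y .
$$

The GPDs will be expressed through the weights

$$
v_k(y)=\big(D+\tfrac12\big)(D-1)^{\sigma-1}\times
\begin{cases}DA_k+2kM_{k-1}&\text{for }H,\\ DB_k-2kM_k&\text{for }E.\end{cases} \tag{14}
$$

We write $u=1/\eta$ and $\langle\cdots\rangle=\int_0^\pi\frac{d\phi}\pi\cdots$. We also set

$$
g_j=N_j\,u^j\frac{j!}{(j-\sigma)!}\,\mathbb F_j
$$

for $j$ in the tower, and $g_j=0$ for all other $j\ge0$.

### B. GPDs in the DGLAP and ERBL regions

*Assume (12) with $\nu=1$. For every $0<\eta<1$ and $t\le0$ there is exactly one GPD supported in $|x|\le1$ with the moments (9). It is Hölder continuous in $x$. As $\eta\to0$ at fixed $x>0$, it tends to $x^{\sigma-1}q(x)e^{tf(x)}$.*

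To write it down, define

$$
\Omega=u+\sqrt{u^2-1+\epsilon}\,\cos\phi,\qquad \Omega_0=\Omega|_{\epsilon=0},\qquad Z=y\,\Omega_0,
$$

$$
S(y,\phi)=\sum_{k=0}^\infty[\epsilon^k]\;v_k\Big(\frac{y\,\Omega_0}{\Omega}\Big). \tag{15}
$$

This series converges like that of an exponential. In the DGLAP region $x\ge\eta$,

$$
F(x,\eta,t)=\frac{2\eta^{\sigma-1}}{2\sigma-1}\Big\langle\int_0^1\frac{dy}y\,\theta(Z-1)\,S(y,\phi)\,\frac{(1-2xZ/\eta+Z^2)_+^{\sigma-1/2}}{Z^\sigma}\Big\rangle . \tag{16}
$$

For all $x$, including the ERBL region,

$$
(-\partial_x)^\sigma F=\frac1\eta\Big[\Gamma\Big(\frac x\eta\Big)+(-1)^{j_{\min}}\Gamma\Big(-\frac x\eta\Big)\Big], \tag{17}
$$

$$
\begin{aligned}
\Gamma(X)={}&\Big\langle\int_0^1\frac{dy}y\,S\,\Big[K_Z(X)-\theta(1-|X|)\sum_{j=0}^{J-1}Z^jP_j(X)\Big]\Big\rangle\\
&+\theta(1-|X|)\sum_{j=0}^{J-1}\big(j+\tfrac12\big)g_jP_j(X).
\end{aligned} \tag{18}
$$

The integer $J$ must be large enough for the integral to converge, and the result does not depend on it. The kernel is

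$$
K_Z(X)=\big[\theta(1-|X|)+2\,\theta(Z-1)\,\theta(X-1)\big]\,(1-2XZ+Z^2)_+^{-1/2}. \tag{19}
$$

It is an Abel-type kernel, related to the Shuvaev–Noritzsch transform [11]. The proof is in Appendix B.

### C. Double distributions

*Assume (12) with $\nu=2$. Then there is an $\eta$-independent distribution $W$, supported in $|\beta|+|\alpha|\le1$, such that*

$$
(-\partial_x)^\sigma F(x,\eta,t)=\int d\beta\,d\alpha\;\delta(x-\beta-\eta\alpha)\,W(\beta,\alpha;t). \tag{20}
$$

*The GPD itself is a sum of such Radon transforms, with coefficients $1,\eta,\dots,\eta^\sigma$.*

For quarks this is the two-component double distribution of [14]. For $\beta>0$, with $Y=y+1/y$ and $0<y<1$,

$$
W=\frac1{\pi\beta}\int_2^{V}\frac{dY\,R(Y,\beta)}{\sqrt{V-Y}},\qquad V=\frac{1+\beta^2-\alpha^2}{\beta}, \tag{21}
$$

$$
R(Y,\beta)=\sum_{k=0}^\infty\frac1{k!}\,\partial_Y^k\big[(y-\beta)^k\rho_k\big],\qquad \rho_k=\frac{\sqrt y\;v_k(y)}{1-y^2}. \tag{22}
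$$

The condition $V\ge2$ is the support condition $|\alpha|\le1-\beta$. The variable $V$ is equivalent to the conformal ratio of $SL(2)$-invariant evolution kernels [15]. The $k=0$ term depends only on this ratio, apart from the factor $1/\beta$. The other terms restore the nucleon mass and spin to all orders. Appendix C gives the proof and the prescription at $\beta=0$.

### D. Sharpness of the exponents

Take $\mathcal B_j=0$ and $q,f\ge0$, with the small-$y$ bounds in (12). Let $q$ and $f$ be asymptotic to positive multiples of $(1-y)^\delta$ and $(1-y)^\nu$ as $y\to1$, with $\nu\ge0$. Suppose that no daughter has $\lambda_i=1$ and that only finitely many have $\lambda_i>1$. This includes the tower without daughters.

*If $\nu<1$, no distribution supported in $|x|\le1$ has the moments $\mathbb H_j$ in (9), for any $0<\eta\le1$ and $t\le0$. If $\nu<2$, they have no double distribution supported in $|\beta|+|\alpha|\le1$.*

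The proof is in Appendix D. The mean squared impact parameter of a parton is $4f(x)$, so $\nu\ge2$ is Burkardt's condition that the struck parton stay at a finite distance from the spectators [16]. Here the same condition follows from t-channel exchange and the support of the double distribution.

## IV. RG evolution and electroproduction amplitudes

At leading order, evolution multiplies each conformal moment by a factor independent of $\eta$ and $t$ [1]. In the singlet sector the factor is a matrix. Eq. (9) is linear in the form factors. If singlet quarks and gluons share the same $\lambda_i$, it therefore keeps its form at every scale, with $\mathcal A_j$ and $\mathcal B_j$ replaced by their evolved values. The same holds for the pole structure of Section II C.

The leading-order Compton and vector-meson amplitudes are built from

$$
\mathcal T(\xi,t)=\int_0^1\frac{dx}{x^{\sigma-1}}\,F(x,\xi,t)\Big[\frac1{\xi-x-i0}-\frac{(-1)^{j_{\min}}}{\xi+x-i0}\Big].
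$$

At the initial scale this integral converges, because $F$ is Hölder continuous. Setting $x=\eta=\xi$ in (16) gives

$$
{\rm Im}\,\mathcal T(\xi,t)=\frac{2\pi}{2\sigma-1}\Big\langle\int_0^1\frac{dy}y\,S(y,\phi)\,\frac{(Z-1)_+^{2\sigma-1}}{Z^\sigma}\Big\rangle . \tag{23}
$$

This holds for every $0<\xi<1$. The spin sum in [2] was evaluated only as $\xi\to0$.

## V. Summary and conclusion

The moments (9) have the exact massive spin-j residues, satisfy polynomiality, and are regular at $t=0$. They agree with the earlier string-based moments at $\eta=0$, and for $j=2$ when $\mathcal B_j=0$. With the Regge profile of [4] they sum to continuous GPDs with the correct support throughout the physical region. With a profile such as (13), which has the same spectrum, they also have a double distribution.

The zero-skewness GPDs and the daughter slopes remain inputs, and we have not derived them from a bulk action. The slopes $\lambda_i$ with $i\ge2$ first appear at $j=4$, and could be constrained by lattice moments through (10). We have not imposed the positivity inequalities or made a numerical comparison with data. Comparisons that involve $j\ge3$ at nonzero skewness should be repeated with (9).

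## Appendix A: Reduction to Legendre moments

Constants $C$ and $c$ may change from line to line. They may depend on $t$, on the input and on $\sup\lambda_i$, but not on $j$, $k$ or $y$.

**Bounds on the weights.** Eq. (7) gives

$$
A_k=q\,(4m_N^2f)^k\prod_{i=1}^k(1-\lambda_i)\int_{\Sigma_k}d\tau\;e^{tf\sum_i\tau_i\lambda_i},
$$

and likewise for $B_k$. The exponential is bounded, since $t\le0$ and ${\rm Re}f\ge-C$. Hence on $\mathbb D_y$

$$
|A_k|,\ |B_k|\le Cy^{-\gamma}(1-y)^{\delta+\nu k}\frac{(C\ell)^k}{k!}.
$$

By Cauchy's estimate each $D$ costs a factor $C/(1-y)$ on a smaller disc. After reducing $\vartheta$, and for $\nu=1,2$, (14) therefore gives

$$
|v_k|\le Cy^{-\gamma}(1-y)^{\delta-\sigma-\nu+\nu k}\frac{(C\ell)^k}{k!}\qquad\text{on }\mathbb D_y . \tag{A1}
$$

**The moment problem.** Under $\int_0^1dy\,y^{j-1}$, the operator $D$ in (14) acts as multiplication by $j$. The boundary terms vanish because $\gamma<j_{\min}$ and $\delta>\sigma$. For $j$ in the tower, (9) becomes

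$$
\big(j+\tfrac12\big)g_j=\sum_k[\epsilon^k]L_j\int_0^1\frac{dy}y\,y^jv_k(y),\qquad L_j=r^jP_j\Big(\frac ur\Big),\quad r^2=1-\epsilon . \tag{A2}
$$

It suffices to find $G$, supported in $[-1,1]$, with

$$
\int dx\,G(x)\,P_j(x/\eta)=2g_j\qquad\text{for all }j\ge0 . \tag{A3}
$$

Indeed, $g_j=0$ for $j<\sigma$. So $G=(-\partial_x)^\sigma F$ for an $F$ supported in $[-1,1]$, and integrating by parts gives (1). The solution is unique, because a compactly supported distribution is determined by its polynomial moments.

## Appendix B: Details of the resummation at fixed skewness

Here $\nu=1$ and $u>1$. The constants may also depend on $\eta$.

**Summing the mass terms.** Laplace's integral reads $L_j=\langle\Omega^j\rangle$. Note that $\Omega_0\ge u-\sqrt{u^2-1}>0$. The coefficient $\pi_k(j)=[\epsilon^k](\Omega/\Omega_0)^j$ is a polynomial in $j$ of degree at most $k$. Since $e^{sD}v(y)=v(e^{-s}y)$,

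$$
\pi_k(D)\,v_k(y)=[\epsilon^k]\,v_k(y\,\Omega_0/\Omega).
$$

We may replace $\pi_k(j)$ by $\pi_k(D)$ in (A2). For $l<k$, the boundary terms $y^jD^lv_k$ are $O((1-y)^{\delta-\sigma})$ at $y=1$ by (A1), and they vanish at $y=0$.

For $|\epsilon|\le c(1-y)$ the point $y\,\Omega_0/\Omega$ lies in $\mathbb D_y$, uniformly in $\phi$. Cauchy's estimate and (A1) give

$$
|\pi_k(D)v_k|\le Cy^{-\gamma}(1-y)^{\delta-\sigma-1}\frac{(C'\ell)^k}{k!},\qquad 
|S|\le Cy^{-\gamma-C'}(1-y)^{\delta-\sigma-1}. \tag{B1}
$$

Choose a positive integer $J>\gamma+C'$. By dominated convergence, for $j\ge J$ in the tower,

$$
\big(j+\tfrac12\big)g_j=\Big\langle\int_0^1\frac{dy}y\,Z^j\,S(y,\phi)\Big\rangle . \tag{B2}
$$

**The kernel.** Consider the map $X(w)=w+\frac Z2(1-w^2)$ on $[-1,1]$. It satisfies $(dX/dw)^2=1-2XZ+Z^2$. For $Z\le1$ it increases from $-1$ to $1$. For $Z>1$ it increases from $-1$ to $(Z+1/Z)/2$ and then returns to $1$. The image of the measure $dw$ is therefore $K_Z(X)\,dX$, and

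$$
\int dX\,K_Z(X)P_j(X)=\int_{-1}^1dw\,P_j\big(X(w)\big)=\frac{Z^j}{j+\frac12}. \tag{B3}
$$

For $Z<1$ the last equality follows from the Legendre generating function. It extends to all $Z$ because the middle expression is a polynomial in $Z$.

**Support and continuity.** Since $Z\le u+\sqrt{u^2-1}$, the kernel is supported in $[-1,u]$. The square bracket in (18) has $L^{3/2}$ norm at most $CZ^J$. For $Z\le\frac12$ this holds because the bracket is the tail of the generating series. For $Z\ge\frac12$ it holds because the singularity is an inverse square root.

By (B1), the integral (18) then converges in $L^{3/2}$. By (B2), (B3) and orthogonality, $\int\Gamma P_j\,dX=g_j$ for $j=0$ and for every $j$ in the tower. The symmetrization in (17) removes the remaining moments, so (17) solves (A3). It is supported in $|x|\le\eta u=1$. Its primitives are Hölder continuous with exponent $1/3$.

For $x>\eta$ only the second term of (19) contributes. Integrating it $\sigma$ times gives (16).

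**Forward limit.** Fix $x>0$ and let $\eta\to0$. The kernel in (16), including its prefactor, is bounded. It vanishes unless $Z>x/\eta$, which implies $y>x/2$ and $\Omega_0>x/\eta$.

On that set the Cauchy circle can be enlarged to $|\epsilon|=c\,x(1-y)/\eta^2$, with $c$ independent of $\eta$. Hence $S\to v_0$ with an integrable majorant, and

$$
F\to\frac{2^\sigma}{2\sigma-1}\Big\langle\int_0^1\frac{dy}y\,v_0(y)\,z^{\sigma-1}\Big(1-\frac xz\Big)_+^{\sigma-1/2}\Big\rangle,\qquad z=y\cos^2\frac\phi2 .
$$

The Beta integrals over $x$ and $\phi$ give the $x^{j-\sigma}$ moment of this limit as

$$
\frac{(j-\sigma)!}{j!\,(j+\frac12)}\int_0^1dy\,y^{j-1}v_0 .
$$

By (14) this is $\mathcal A_j$ or $\mathcal B_j$. The limit is therefore $x^{\sigma-1}qe^{tf}$.

## Appendix C: Details of the double distribution

**An identity for massive partial waves.** Set

$$
\omega^2=\Big(1-\frac\beta y\Big)(1-r^2y\beta)=1+\beta^2-\beta Y+\epsilon\,\beta(y-\beta).
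$$

Then, as polynomials in $u$ and $\epsilon$,

$$
\int_0^y\frac{d\beta}{\sqrt\beta}\,\big\langle P_j(\beta u+\omega\cos\phi)\big\rangle=\frac{y^{j+1/2}}{j+\frac12}\,L_j . \tag{C1}
$$

Rescaling $\beta$, $u$ and $r$ reduces the proof to $y=1$. We compare the coefficients of $u^m$. Both vanish unless $j-m=2n$ is even and nonnegative. With $\kappa=m+\frac12$,

$$
P_j^{(m)}(X)=P_j^{(m)}(0)\,{}_2F_1\big(-n,n+\kappa;\tfrac12;X^2\big).
$$

The average $\langle\cos^{2l}\phi\rangle=(\frac12)_l/l!$ changes the lower parameter to $1$. It remains to show that

$$
\int_0^1d\beta\,\beta^{\kappa-1}\,{}_2F_1\big(-n,n+\kappa;1;(1-\beta)(1-r^2\beta)\big)=\frac{r^{2n}}{2n+\kappa}.
$$

Integrating term by term, the coefficient of $(-r^2)^i$ on the left is

$$
\frac{(-n)_i(n+\kappa)_i\,\Gamma(\kappa+i)}{i!\;\Gamma(\kappa+2i+1)}\;{}_2F_1(i-n,\,n+\kappa+i;\,\kappa+2i+1;\,1).
$$

By the Chu–Vandermonde formula, the last factor is $(i+1-n)_{n-i}/(\kappa+2i+1)_{n-i}$. It vanishes for $i<n$. For $i=n$ the whole coefficient is $(-1)^n/(2n+\kappa)$. This proves (C1).

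**Convergence.** Now let $\nu=2$, so that $\delta>\sigma+1$. We have

$$
Y-2=\frac{(1-y)^2}{y},\qquad |dY|=\frac{1-y^2}{y^2}\,dy,\qquad \frac{d\ln[y/(1-y)]}{d\ln(Y-2)}=-\frac1{1+y}.
$$

The last relation shows that the disc of radius $c(Y-2)$ about $Y$ maps into $\mathbb D_y$. On that disc $|y'-\beta|\le2y$ for $0<\beta<y$. Let $R_k$ be the $k$-th term of (22). Cauchy's estimate and (A1) give

$$
|R_k|\le Cy^{1/2-\gamma}(1-y)^{\delta-\sigma-3}\,\frac{(Cy^2\ell)^k}{k!}. \tag{C2}
$$

So (22) converges. Since $\gamma<2$,

$$
\sum_{k\ge1}\int_2^\infty dY\int_0^y\frac{d\beta}{\sqrt\beta}\,|R_k|\le C\int_0^1dy\,y^{1-\gamma}\,\ell\,(1-y)^{\delta-\sigma-2}<\infty . \tag{C3}
$$

**Moments.** Write $Q=\langle P_j(\beta u+\omega\cos\phi)\rangle$, which is a polynomial in $\omega^2$. Inserting (C1) in (A2) gives

$$
g_j=\sum_k\int_2^\infty dY\,\rho_k\int_0^y\frac{d\beta}{\sqrt\beta}\,[\epsilon^k]Q .
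$$

Let $Q_0$ and $\omega_0$ be the values at $\epsilon=0$. The form of $\omega^2$ implies, at fixed $\beta$,

$$
[\epsilon^k]Q=\frac{(y-\beta)^k}{k!}(-\partial_Y)^kQ_0 .
$$

For $k\ge1$ this coefficient is $O(y^{2k})$, so the double integral converges absolutely. We integrate by parts $k$ times over $2<Y<\beta+1/\beta$. At the upper end the boundary terms vanish because $y=\beta$. At the lower end they are $O((1-y)^{\delta-\sigma-1})$ by (A1), and vanish too. Using (C3) to sum over $k$, we get

$$
g_j=\int_2^\infty dY\int_0^y\frac{d\beta}{\sqrt\beta}\,R(Y,\beta)\,\big\langle P_j(\beta u+\omega_0\cos\phi)\big\rangle . \tag{C4}
$$

**Definition of $W$.** For a test function with $\Phi(-\beta,-\alpha)=(-1)^{j_{\min}}\Phi(\beta,\alpha)$, set

$$
W[\Phi]=2\int_2^\infty dY\Big\{\int_0^y\frac{d\beta}{\sqrt\beta}\,R\,\big\langle\Phi(\beta,\omega_0\cos\phi)\big\rangle-\sqrt y\,\rho_0\int_{-1}^1d\alpha\,\Phi(0,\alpha)\Big\}. \tag{C5}
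$$

For the opposite parity set $W[\Phi]=0$. The terms with $k\ge1$ converge by (C3). The $k=0$ term in the braces is $\sqrt y\,\rho_0\,[I(y)-I(0)]$, where

$$
I(y)=\int_0^1\frac{ds}{\sqrt s}\,\Big\langle\Phi\Big(ys,\sqrt{(1-s)(1-y^2s)}\,\cos\phi\Big)\Big\rangle .
$$

The value $I(0)=\int_{-1}^1\Phi(0,\alpha)\,d\alpha$ follows from (C1) as $y\to0$. The function $I$ is smooth near $0$ and has the parity of $\Phi$. Hence

$$
|I(y)-I(0)|\le Cy^{j_{\min}}\|\Phi\|_{C^2},
$$

and this term converges because $\gamma<j_{\min}$.

Thus $W$ is a distribution. Its support lies in $|\beta|+|\alpha|\le1$, since $(1-\beta)^2-\omega_0^2=\beta(Y-2)\ge0$. The variable $\alpha=\omega_0\cos\phi$ has density $1/(\pi\sqrt{\omega_0^2-\alpha^2})$, and $\omega_0^2-\alpha^2=\beta(V-Y)$. This gives (21).

Now take $\Phi=P_j(\beta u+\alpha)$. For $j$ in the tower the subtraction in (C5) vanishes, and (C4) gives $W[\Phi]=2g_j$. For $j=0$ in an even tower, the subtraction cancels the $k=0$ term. The other terms vanish on undoing the integrations by parts, since $Q=1$. So the Radon transform of $W$ solves (A3), which proves (20).

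Finally, a test function $\psi$ is the $\sigma$-th derivative of $x^\sigma\int_0^1d\tau\,(1-\tau)^{\sigma-1}\psi(\tau x)$. Inserting this in (20) shows that $F$ is the Radon transform of $\sum_{l=0}^\sigma\eta^lF_l$, with

$$
F_l[\Phi]=\binom\sigma l\,W\Big[\beta^{\sigma-l}\alpha^l\int_0^1d\tau\,(1-\tau)^{\sigma-1}\Phi(\tau\beta,\tau\alpha)\Big].
$$

Each $F_l$ is supported in the same rhombus, because the rhombus is star-shaped.

## Appendix D: Details on the sharpness of the exponents

By (4), for $u\ge1$,

$$
\frac{d_{jk}}{d_{j0}}=\frac{P^{(k)}_{j-k}(u)}{2^kk!\,P_j(u)}\ge0 .
$$

Markov's inequality on $[-u,u]$ bounds this ratio above by $j^{2k}$.

For a lower bound, note that a polynomial $Q$ with all its zeros in $(-1,1)$ obeys $Q'(u)/Q(u)\ge\deg Q/(u+1)$. The Legendre recurrence gives $P_j(u)\le2uP_{j-1}(u)$. Together these give, for fixed $k$ and large $j$,

$$
\frac{d_{jk}}{d_{j0}}\ge c_k\,j^k,\qquad\text{while at }\eta=1\qquad \frac{d_{jk}}{d_{j0}}=\frac{(\frac12)_k}{k!}\binom j{2k}\ge c_k\,j^{2k}. \tag{D1}
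$$

Since $q,f\ge0$, (7) shows that $\mathcal A_j^{[k]}$ has the sign of $\prod_{i=1}^k(1-\lambda_i)$. This sign is constant for $k\ge k_0$. The region near $y=1$ gives

$$
|\mathcal A_j^{[k]}|\ge c_k\,j^{-\delta-\nu k-1}.
$$

In (9), the terms with $k>k_0$ cannot cancel one another. Those with $k\le k_0$ add up to at most $Cj^{2k_0}d_{j0}$. So for every fixed $k>k_0$ and large $j$,

$$
\frac{|\mathbb H_j|}{\hat P_j(1,\eta)}\ge c_k\,j^{(1-\nu)k-\delta-1}-Cj^{2k_0}.
$$

If $\nu<1$, this contradicts (3) once $k$ is large enough.

At $\eta=1$, (D1) replaces $1-\nu$ by $2-\nu$. A double distribution, with or without a D-term, gives a distribution supported in $|x|\le1$ at $\eta=1$. It therefore cannot exist for $\nu<2$.
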